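\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\DIV}{div}

\begin{document}

\title[A short proof of uniform accuracy]{A short proof of uniform accuracy for a time-splitting method for the semiclassical linear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chartier, Le Treust and M\'ehats showed that a four-flow splitting of the semiclassical linear Schr\"odinger equation, written in phase and amplitude, is of order one uniformly in the semiclassical parameter before the caustics. We give a short proof of their theorem, in the same norms and for the same data. An explicit function of four time variables, built from the exact solution, solves all four split equations up to a residual of the size of the time step. One stability estimate then gives both the existence and the convergence of the numerical solution.
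\end{abstract}

\maketitle

\section{Introduction}

This note deals with the time discretization of the linear Schr\"odinger equation
\begin{equation}\label{eq:LS}
i\eps\pa_t\Psi=-\frac{\eps^2}{2}\Delta\Psi+\V\Psi,\qquad \Psi(0,\cdot)=A_0e^{iS_0/\eps},
\end{equation}
on $\RR^d$, $d\geq1$. The potential $\V$ is real and independent of time, and the parameter $\eps>0$ may be arbitrarily small.

\subsection{Motivation}
Splitting methods applied directly to \eqref{eq:LS} can capture observables with a time step independent of $\eps$ \cite{BJM,GJP}, but their error on the wave function deteriorates as $\eps\to0$. Chartier, Le Treust and M\'ehats \cite{CLM} split instead a system for the phase and the amplitude, and proved a first-order error bound which is uniform in $\eps$.

Their proof, the only one we know, rests on a representation of the local error in the manner of \cite{AHKT}. It requires the Fr\'echet differentiability of the split flows, estimates for the linearized flows, six commutators, and a density argument starting from data with five more derivatives. Our purpose is to prove the same theorem without these steps.

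\subsection{The phase-amplitude system}
Following Besse, Carles and M\'ehats \cite{BCM}, consider the system
\begin{equation}\label{eq:sys}
\begin{aligned}
&\pa_tS+\tfrac12|\nabla S|^2+\V=\eps^2\Delta S,\\
&\pa_tA+\nabla S\cdot\nabla A+\tfrac12A\Delta S=\tfrac{i\eps}{2}\Delta A-i\eps A\Delta S,
\end{aligned}
\end{equation}
for $u=(S,A)$, with $S$ real and $A$ complex. For $\eps>0$, the function $\Psi=Ae^{iS/\eps}$ then solves \eqref{eq:LS}. The system also makes sense for $\eps=0$. We write it as $\pa_tu=\N^\eps(u)$ and denote its flow by $\phi^\eps_t$.

\subsection{The scheme}
The splitting of \cite{CLM} is $\N^\eps=\N_1+\N_2+\N_3+\N_4$, where
\begin{equation}\label{eq:fields}
\begin{aligned}
\N_1(u)&=\left(-\tfrac12|\nabla S|^2,\ -\nabla S\cdot\nabla A-\tfrac12A\Delta S+\tfrac i2\Delta A\right),\\
\N_2(u)&=\left(0,\ \tfrac i2(\eps-1)\Delta A\right),\\
\N_3(u)&=(-\V,\ 0),\\
\N_4(u)&=\left(\eps^2\Delta S,\ -i\eps A\Delta S\right).
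\end{aligned}
\end{equation}
If $\varphi^j_t$ is the flow of $\pa_tu=\N_j(u)$, one step of size $h$ of the scheme is the map $\varphi^1_h\circ\varphi^2_h\circ\varphi^3_h\circ\varphi^4_h$.

\subsection{Main result}
Errors are measured in the spaces
\[
\Sigma_r=H^{r+2}(\RR^d;\RR)\times H^r(\RR^d;\CC),\qquad \|u\|_r^2=\|S\|_{H^{r+2}}^2+\|A\|_{H^r}^2 .
\]

\begin{theorem}[{\cite[Theorem 1.1]{CLM}}]\label{thm:main}
Fix $s>d/2+1$, $\V\in H^{s+4}(\RR^d;\RR)$, $\eps_{\max}>0$ and $u_0\in\Sigma_{s+2}$. Put
\[
T_{\max}=\sup\{t>0:\ \phi^0_{\cdot}(u_0)\in L^\infty([0,t];\Sigma_{s+2})\},
\]
and let $0<T<T_{\max}$. One can find $C,h_0>0$ such that, for all $\eps\in(0,\eps_{\max}]$, $h\in[0,h_0]$ and $n\in\NN$ with $nh\leq T$, the exact and numerical solutions are well defined and
\[
\big\|(\varphi^1_h\circ\varphi^2_h\circ\varphi^3_h\circ\varphi^4_h)^n(u_0)-\phi^\eps_{nh}(u_0)\big\|_s\leq Ch .
\]
\end{theorem}

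\begin{remark}
In \cite{CLM} the potential is called smooth, and the norm $\|\V\|_{H^{s+4}}$ enters the constants. We have made this hypothesis explicit.
\end{remark}

\begin{remark}
The proof extends to every ordering of the four flows, see Remark \ref{rem:order}.
\end{remark}

The idea is to give each flow its own time $\tau_j\in[0,h]$, so that one step of the scheme becomes a walk along four edges of the cube $[0,h]^4$. Formula \eqref{eq:P} below defines a function $P(\tau)$ which equals the exact solution on the diagonal and satisfies $\pa_{\tau_j}P=\N_j(P)+O(h)$ for every $j$. Gronwall's lemma keeps the numerical solution close to $P$ along each edge. Since the residual involves only the exact solution, no uniform bound on the numerical solution in $\Sigma_{s+2}$ is needed. No flow is differentiated with respect to its initial value, and only one commutator appears.

Several ingredients come from earlier work. Gy\"ongy and Krylov \cite{GK} attach a separate clock to each split operator for linear stochastic equations. Closest to our argument, Holden, Karlsen, Risebro and Tao \cite{HKRT} use two time variables for the KdV equation. They extend the \emph{numerical} solution and control its residual through a further evolution equation, whereas we extend the \emph{exact} solution by a closed formula. Comparing a scheme with a corrected exact solution goes back at least to Strang \cite{Strang}. Lemma \ref{lem:comm} adapts the commutator computation of Holden, Lubich and Risebro \cite{HLR} for equations with a Burgers nonlinearity. The energy estimates are the classical ones for symmetric hyperbolic systems \cite{Majda}. They are also the basis of \cite{CLM} and of Carles's analysis of splitting in phase-amplitude variables \cite{Carles}. What we add is formula \eqref{eq:P} and the resulting reduction of the theorem to one stability lemma.

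Section \ref{sec:main} states a uniform bound for the exact solution and two lemmas, and deduces Theorem \ref{thm:main} from them. These three statements are proved in Section \ref{sec:proofs}. Apart from textbook facts, the only result used without proof is the pair of Kato--Ponce inequalities in Proposition \ref{prop:KP}.

\section{Preliminary statements and proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Notations}
From now on $s$, $\V$, $\eps_{\max}$ and $u_0$ are as in Theorem \ref{thm:main}, and $\eps\in[0,\eps_{\max}]$. The letter $c$ denotes constants depending only on $d$, $s$, $\V$ and $\eps_{\max}$. The letter $\N$ stands for any of the five fields $\N_1,\dots,\N_4,\N^\eps$.

We sort the terms of \eqref{eq:fields} by the number of derivatives they cost in the scale $\Sigma_r$:
\[
\N_1=L_1+Z_1+Q,\qquad \N_j=L_j+Z_j\quad(j=2,3,4),
\]
where $Q(u)=-\left(\tfrac12|\nabla S|^2,\ \nabla S\cdot\nabla A\right)$ and
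\begin{align*}
L_1u&=(0,\tfrac i2\Delta A), & Z_1(u)&=(0,-\tfrac12A\Delta S),\\
L_2u&=(0,\tfrac i2(\eps-1)\Delta A), & Z_2(u)&=0,\\
L_3u&=0, & Z_3(u)&=(-\V,0),\\
L_4u&=(\eps^2\Delta S,0), & Z_4(u)&=(0,-i\eps A\Delta S).
\end{align*}
The following facts hold uniformly in $\eps$. The first is clear in Fourier variables, and the second holds because $H^r$ is an algebra for $r>d/2$.
\begin{enumerate}
\item[(F1)] The $e^{tL_j}$, $t\geq0$, are commuting contraction semigroups on each $\Sigma_r$. One has $\|L_jw\|_r\leq c\|w\|_{r+2}$, hence $\|e^{tL_j}w-w\|_r\leq ct\|w\|_{r+2}$.
\item[(F2)] For $r\in\{s-1,s,s+1,s+2\}$, the maps $Z_j:\Sigma_r\to\Sigma_r$ and $Q:\Sigma_{r+1}\to\Sigma_r$ are bounded and Lipschitz on bounded sets.
\end{enumerate}

A \emph{path} is a function on a compact interval which is bounded in $\Sigma_{s+2}$ and Lipschitz in $\Sigma_s$. It is differentiable almost everywhere in $\Sigma_s$ and, by interpolation, continuous in $\Sigma_{s+1}$. By (F1) and (F2), a solution of $v'=\N(v)$ in $L^\infty(\Sigma_{s+2})$ is a path, and is of class $C^1$ in $\Sigma_{s-1}$. All solutions are understood in this class on compact time intervals.

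\subsection{Uniform bounds for the exact solution}
The next statement is the part of \cite[Theorem 2.1]{CLM} that we need. It is proved anew in Section \ref{sec:bound}.

\begin{theorem}\label{thm:bound}
We have $T_{\max}>0$. If $0<T<T_{\max}$, then $\phi^\eps_t(u_0)$ exists on $[0,T]$ and is bounded in $\Sigma_{s+2}$, uniformly in $t\in[0,T]$ and $\eps\in[0,\eps_{\max}]$.
\end{theorem}

\subsection{The two main lemmas}
The first lemma says that a true solution can be found near any approximate one. The size of its initial value in $\Sigma_{s+2}$ plays no role.

\begin{lemma}[Stability]\label{lem:stab}
For each $M>0$ there is $K=K(M)>0$, independent of $\eps$, with the following property. Let $p$ be a path on $[0,\ell]$ such that
\[
\|p\|_{s+2}\leq M,\qquad \|p'-\N(p)\|_s\leq\delta\quad\text{a.e.},
\]
and let $v_0\in\Sigma_{s+2}$ satisfy
\[
\eta:=e^{K\ell}\big(\|v_0-p(0)\|_s+\ell\delta\big)<1 .
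\]
Then $v'=\N(v)$, $v(0)=v_0$, has a unique solution on $[0,\ell]$, and $\|v-p\|_s\leq\eta$ on this interval.
\end{lemma}

The second lemma supplies the approximate solutions. Fix $0<T<T_{\max}$ and write $u(t)=\phi^\eps_t(u_0)$. For $0<h\leq1$ and $0\leq t_0\leq T-h$, define on the set
\[
\Omega=\{\tau\in[0,h]^4:\ \tau_1\leq\min(\tau_2,\tau_3,\tau_4)\}
\]
the function
\begin{equation}\label{eq:P}
P(\tau)=\exp\Big(\sum_{j=2}^4(\tau_j-\tau_1)L_j\Big)u(t_0+\tau_1)+\sum_{j=2}^4(\tau_j-\tau_1)Z_j(u(t_0)).
\end{equation}
Note that $P(t,t,t,t)=u(t_0+t)$.

\begin{lemma}[Consistency]\label{lem:cons}
There is $C_1>0$, independent of $\eps$, $h$ and $t_0$, such that, for $j=1,\dots,4$, the restriction of $P$ to any segment of $\Omega$ parallel to the $\tau_j$-axis is a path, on which
\[
\|P\|_{s+2}\leq C_1,\qquad \|\pa_{\tau_j}P-\N_j(P)\|_s\leq C_1h\quad\text{a.e.}
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
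Set
\[
K=K(C_1),\qquad C=4TC_1e^{4KT},\qquad h_0=\min\{1,1/(2C)\}.
\]
We may assume $h>0$ and $n\geq1$. The four segments
\[
(0,0,0,0)\to(0,0,0,h)\to(0,0,h,h)\to(0,h,h,h)\to(h,h,h,h)
\]
lie in $\Omega$. Their directions are $4,3,2,1$, which is the order in which the scheme applies its flows. Restrict $P$ to these segments for $t_0=0,h,\dots,(n-1)h$ in turn. This gives $4n$ paths $p_1,\dots,p_{4n}$ on $[0,h]$, each starting where the previous one ends, which lead from $u_0$ to $u(nh)$. By Lemma \ref{lem:cons}, $p_m$ solves the equation of the $m$-th substep with a residual at most $C_1h$.

Let $v_m$ be the result of the first $m$ substeps. We claim that, for $0\leq m\leq 4n$, it is a well-defined element of $\Sigma_{s+2}$ and
\begin{equation}\label{eq:ind}
\|v_m-p_m(h)\|_s\leq mC_1h^2e^{Kmh},
\end{equation}
where $p_0(h)$ means $u_0$. This is trivial for $m=0$. If it holds for $m-1$, we apply Lemma \ref{lem:stab} to the path $p_m$ and the initial value $v_{m-1}$, with $\ell=h$ and $\delta=C_1h$. This is allowed because
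\[
\eta\leq e^{Kh}\big((m-1)C_1h^2e^{K(m-1)h}+C_1h^2\big)\leq mC_1h^2e^{Kmh}\leq Ch<1 ,
\]
and it gives the claim for $m$. The case $m=4n$ is the theorem. \qed

\section{Proof of the lemmas and of Theorem \ref{thm:bound}}\label{sec:proofs}

\subsection{Auxiliary results}
Let $\Lambda=(1-\Delta)^{1/2}$, and let $\langle\cdot,\cdot\rangle_r$ be the real scalar product of $\Sigma_r$.

\begin{proposition}[Kato and Ponce {\cite[Appendix]{KP}}]\label{prop:KP}
For $r>d/2+1$ and $f,g\in H^r(\RR^d)$,
\begin{align}
\|fg\|_{H^r}&\leq c_{r,d}\big(\|f\|_{L^\infty}\|g\|_{H^r}+\|f\|_{H^r}\|g\|_{L^\infty}\big),\label{eq:prod}\\
\|\Lambda^r(fg)-f\Lambda^rg\|_{L^2}&\leq c_{r,d}\big(\|\nabla f\|_{L^\infty}\|g\|_{H^{r-1}}+\|f\|_{H^r}\|g\|_{L^\infty}\big).\label{eq:KP}
\end{align}
\end{proposition}

Let $r\in\{s,s+2\}$, let $X\in H^r$ be a real vector field and let $f\in H^{r+1}$. An integration by parts gives $\RE(\Lambda^rf,X\cdot\nabla\Lambda^rf)_{L^2}=-\frac12\int|\Lambda^rf|^2\DIV X$. Together with \eqref{eq:KP} and the embedding $H^s\subset W^{1,\infty}$, this yields
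\begin{equation}\label{eq:transp}
|\RE(f,X\cdot\nabla f)_{H^r}|\leq c\big(\|X\|_{H^s}\|f\|_{H^r}+\|X\|_{H^r}\|f\|_{H^s}\big)\|f\|_{H^r}.
\end{equation}

\begin{lemma}\label{lem:energy}
Each of the five fields $\N$ has the following properties.
\begin{enumerate}[(i)]
\item For $v\in\Sigma_{s+4}$,
\[
\langle v,\N(v)\rangle_{s+2}\leq c(1+\|v\|_s)(1+\|v\|_{s+2}^2).
\]
\item For any two paths $v$ and $p$, almost everywhere in time,
\[
\frac{d}{dt}\|v-p\|_s\leq c(\|v\|_s+\|p\|_{s+1})\|v-p\|_s+\|v'-\N(v)\|_s+\|p'-\N(p)\|_s .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\N=L+F$, where
\begin{equation}\label{eq:L}
Lu=(a\Delta S,\ ib\Delta A),\qquad a\geq0,\quad b\in\RR,
\end{equation}
and $F(u)=\theta Q(u)+(-\mu\V,\nu A\Delta S)$ with $\theta,\mu\in\{0,1\}$ and $|\nu|\leq\frac12+\eps_{\max}$. Since $\langle u,Lu\rangle_r\leq0$ on $\Sigma_{r+2}$, only $F$ has to be estimated.

Put $Ju=(S,\sqrt2\,\nabla S,\nabla^2S,A)$. By Plancherel's theorem, $\|u\|_r=\|Ju\|_{H^r}$. Differentiating $|\nabla S|^2$ twice, we find
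\[
JF(u)=-\theta(\nabla S\cdot\nabla)Ju+B(Ju,Ju)-\mu J(\V,0),
\]
where $B$ is a pointwise bilinear map with constant coefficients, bounded by $c$, such that
\[
B(Ju,Ju)=\big(\tfrac\theta2|\nabla S|^2,\ 0,\ -\theta(\nabla^2S)^2,\ \nu A\Delta S\big).
\]
Point (i) follows from \eqref{eq:transp} and \eqref{eq:prod} with $r=s+2$, and from $\|J(\V,0)\|_{H^{s+2}}=\|\V\|_{H^{s+4}}$.

For (ii), let $y=v-p$, and let $S_v$ and $S_y$ be the first components of $v$ and $y$. Then
\[
J\big(F(v)-F(p)\big)=-\theta(\nabla S_v\cdot\nabla)Jy-\theta(\nabla S_y\cdot\nabla)Jp+B(Jv,Jy)+B(Jy,Jp).
\]
Take the $H^s$ scalar product with $Jy$. We use \eqref{eq:transp} with $r=s$ for the first term and the algebra property for the other three, and obtain
\[
\langle y,\N(v)-\N(p)\rangle_s\leq c(\|v\|_s+\|p\|_{s+1})\|y\|_s^2 .
\]
As $\frac12\frac{d}{dt}\|y\|_s^2=\langle y,v'-p'\rangle_s$, this proves (ii).
\end{proof}

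\subsection{Study of the Cauchy problems}
The five equations are solved at once by the usual method of Friedrichs.

\begin{lemma}\label{lem:cauchy}
For $v_0\in\Sigma_{s+2}$, the problem $v'=\N(v)$, $v(0)=v_0$, has a unique maximal solution, defined on an interval $[0,t^*)$ with $t^*>0$. It satisfies
\begin{equation}\label{eq:tame}
1+\|v(t)\|_{s+2}^2\leq(1+\|v_0\|_{s+2}^2)\exp\Big(c\int_0^t(1+\|v\|_s)\Big).
\end{equation}
If $t^*<\infty$, then $\|v\|_s$ is unbounded on $[0,t^*)$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:energy}(ii). Let $\Pi_k$ be the Fourier projection on $\{|\xi|\leq k\}$, and solve the ordinary differential equation
\[
w_k'=\Pi_k\N(w_k),\qquad w_k(0)=\Pi_kv_0,
\]
in $\Pi_k\Sigma_s$. By Lemma \ref{lem:energy}(i), the $w_k$ satisfy \eqref{eq:tame}. They therefore exist and are uniformly bounded in $\Sigma_{s+2}$ on an interval $[0,t_1]$, where $t_1>0$ depends only on an upper bound for $\|v_0\|_{s+2}$.

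With $F$ as in the previous proof, $w_k'-\N(w_k)=(\Pi_k-1)F(w_k)$. This is $O(1/k)$ in $\Sigma_s$, because $F(w_k)$ is bounded in $\Sigma_{s+1}$. By Lemma \ref{lem:energy}(ii) and Gronwall's lemma, $(w_k)$ is a Cauchy sequence in $C([0,t_1];\Sigma_s)$, hence in $C([0,t_1];\Sigma_{s+1})$ by interpolation. We can thus pass to the limit in the integral form of the equation, in $\Sigma_{s-1}$. The limit satisfies \eqref{eq:tame} by weak lower semicontinuity of the norm.

Restarting the construction gives the maximal solution, and the bounds \eqref{eq:tame} on consecutive intervals multiply. If $t^*<\infty$ and $\|v\|_s$ were bounded, then $\|v\|_{s+2}$ would be bounded by \eqref{eq:tame}, and the solution could be continued past $t^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Let $v$ be the maximal solution, and let $K=c(2M+1)$, with $c$ from Lemma \ref{lem:energy}(ii). As long as $\|v-p\|_s\leq1$, we have $\|v\|_s\leq M+1$, so that
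\[
\frac{d}{dt}\|v-p\|_s\leq K\|v-p\|_s+\delta ,
\]
and hence $\|v-p\|_s\leq\eta<1$. By continuity, this bound holds on all of $[0,\ell]\cap[0,t^*)$. Lemma \ref{lem:cauchy} then gives $t^*>\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}\label{sec:bound}
The time $T_{\max}$ is the $t^*$ of Lemma \ref{lem:cauchy} for the field $\N^0$, so it is positive. By the same lemma, it is enough to bound $\|\phi^\eps_t(u_0)\|_s$, uniformly in $\eps$, for those $t\leq T$ at which the solution exists. As in \cite{CLM}, we treat small $\eps$ by comparison with $\eps=0$.

The path $p(t)=\phi^0_t(u_0)=(S^0,A^0)$, $t\in[0,T]$, satisfies
\[
\N^\eps(p)-p'=\big(\eps^2\Delta S^0,\ \tfrac{i\eps}2\Delta A^0-i\eps A^0\Delta S^0\big)=O(\eps)\quad\text{in }\Sigma_s .
\]
By Lemma \ref{lem:stab}, there is $\eps_0>0$ such that $\|\phi^\eps_t(u_0)-p(t)\|_s<1$ on $[0,T]$ whenever $\eps\leq\eps_0$.

Now let $\eps_0\leq\eps\leq\eps_{\max}$ and $(S,A)=\phi^\eps_t(u_0)$. Each derivative $g=\pa_{x_k}S$ belongs to $C(H^{s+2})\cap C^1(H^s)$. It is thus a classical solution, vanishing at spatial infinity, of
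\[
\pa_tg+\nabla S\cdot\nabla g-\eps^2\Delta g=-\pa_{x_k}\V .
\]
The maximum principle gives $\|g(t)\|_{L^\infty}\leq\|g(0)\|_{L^\infty}+T\|\nabla\V\|_{L^\infty}$, so $\|\nabla S\|_{L^\infty}$ is uniformly bounded. By \eqref{eq:sys} and \eqref{eq:prod}, with $r=s+2$,
\[
\frac12\frac{d}{dt}\|S\|_{H^r}^2+\eps_0^2\|\nabla S\|_{H^r}^2\leq\big(c\|\nabla S\|_{L^\infty}\|\nabla S\|_{H^r}+\|\V\|_{H^r}\big)\|S\|_{H^r}.
\]
Young's inequality absorbs the factor $\|\nabla S\|_{H^r}$ into the left-hand side, and Gronwall's lemma bounds $\|S\|_{H^{s+2}}$ uniformly. Finally, \eqref{eq:sys}, \eqref{eq:transp} and the algebra property give
\[
\frac{d}{dt}\|A\|_{H^s}^2\leq c\|S\|_{H^{s+2}}\|A\|_{H^s}^2 ,
\]
so $\|A\|_{H^s}$ is uniformly bounded as well. \qed

\subsection{The consistency estimate}
The only cancellation we need is that the commutator of $L$ and $Q$ costs two derivatives rather than three.

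\begin{lemma}\label{lem:comm}
For $L$ of the form \eqref{eq:L} and $w\in\Sigma_{s+2}$,
\[
\|Q(e^Lw)-e^LQ(w)\|_s\leq c(a+|b|)\|w\|_{s+2}^2 .
\]
\end{lemma}

\begin{proof}
For $0\leq\sigma\leq1$, write $e^{\sigma L}w=(S,A)$. The function $\sigma\mapsto Q(e^{\sigma L}w)$ is $C^1$ in $\Sigma_{s-1}$ and continuous in $\Sigma_{s+1}$. Leibniz's rule gives, in $\Sigma_{s-1}$,
\[
\frac{d}{d\sigma}\Big[e^{(1-\sigma)L}Q(e^{\sigma L}w)\Big]=e^{(1-\sigma)L}
\begin{pmatrix}
a|\nabla^2S|^2\\
(ib-a)\nabla\Delta S\cdot\nabla A+2ib\,\nabla^2S:\nabla^2A
\end{pmatrix},
\]
since the terms $\nabla S\cdot\nabla\Delta S$ and $\nabla S\cdot\nabla\Delta A$ cancel. As $H^{s+2}$ and $H^s$ are algebras and the semigroup is contractive, the right-hand side has norm at most $c(a+|b|)\|w\|_{s+2}^2$ in $\Sigma_s$. It remains to integrate over $[0,1]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cons}]
We abbreviate
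\[
E=\exp\Big(\sum_{j=2}^4(\tau_j-\tau_1)L_j\Big),\qquad w=u(t_0+\tau_1),\qquad \bar w=u(t_0),\qquad Z=\sum_{j=1}^4Z_j .
\]
All the estimates below are uniform in $\eps$, $h$, $t_0$ and $\tau$. By Theorem \ref{thm:bound}, $u$ is bounded in $\Sigma_{s+2}$, and so $u'$ is bounded in $\Sigma_s$. By (F1) and (F2), $P$ is bounded in $\Sigma_{s+2}$ and
\begin{equation}\label{eq:close}
\|P-Ew\|_{s+2}=O(h),\qquad \|w-\bar w\|_s=O(h),\qquad \|P-\bar w\|_s=O(h).
\end{equation}
The third estimate follows from the first two and from $\|Ew-w\|_s=O(h)$.

Since $u$ is $C^1$ in $\Sigma_{s-1}$ and continuous in $\Sigma_{s+1}$, we may differentiate \eqref{eq:P} in $\Sigma_{s-1}$. Using $u'=\sum_jL_ju+Z(u)+Q(u)$ and the fact that the $L_j$ commute with $E$, we get
\begin{align*}
\pa_{\tau_j}P&=L_jEw+Z_j(\bar w)\qquad(j=2,3,4),\\
\pa_{\tau_1}P&=L_1Ew+Z_1(\bar w)+EQ(w)+EZ(w)-Z(\bar w).
\end{align*}
These derivatives are bounded in $\Sigma_s$, so the restrictions of $P$ to the segments are paths. Subtracting $\N_j(P)$, we obtain
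\[
\pa_{\tau_j}P-\N_j(P)=L_j(Ew-P)+\big[Z_j(\bar w)-Z_j(P)\big]+R_j ,
\]
where $R_2=R_3=R_4=0$ and
\begin{align*}
R_1={}&\big[EQ(w)-Q(Ew)\big]+\big[Q(Ew)-Q(P)\big]\\
&+\big[EZ(w)-Z(w)\big]+\big[Z(w)-Z(\bar w)\big].
\end{align*}
Every term is $O(h)$ in $\Sigma_s$. For $EQ(w)-Q(Ew)$, this is Lemma \ref{lem:comm} with $a=\eps^2(\tau_4-\tau_1)$ and $b=\frac12(\eps-1)(\tau_2-\tau_1)$. For $EZ(w)-Z(w)$, it follows from (F1), because $Z(w)$ is bounded in $\Sigma_{s+2}$. For the other four terms, it follows from \eqref{eq:close}, (F1) and (F2).
\end{proof}

\begin{remark}\label{rem:order}
The restriction to $\Omega$ only prevents the heat semigroup from running backwards. To treat another ordering of the flows, replace each $\tau_j-\tau_1$ in \eqref{eq:P} by $\tau_j-\tau_1+h\in[0,2h]$. The proof of Lemma \ref{lem:cons} then applies on the whole cube $[0,h]^4$. The values $P(0,0,0,0)$ and $P(h,h,h,h)$ are within $O(h)$ of $u(t_0)$ and $u(t_0+h)$ in $\Sigma_s$. The jump of $P$ from one time step to the next is
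\[
h\sum_{j=2}^4\big[Z_j(u(t_0+h))-Z_j(u(t_0))\big]=O(h^2)\quad\text{in }\Sigma_s .
\]
The induction \eqref{eq:ind}, run along the edges corresponding to the chosen ordering, thus acquires an initial error $O(h)$, an error $O(h^2)$ per step and a final error $O(h)$. The conclusion of Theorem \ref{thm:main} is unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHKT} W.~Auzinger, H.~Hofst\"atter, O.~Koch and M.~Thalhammer, \emph{Defect-based local error estimators for splitting methods, with application to Schr\"odinger equations, Part III: The nonlinear case}, J. Comput. Appl. Math. 273 (2015), 182--204.

\bibitem{BJM} W.~Bao, S.~Jin and P.~A. Markowich, \emph{On time-splitting spectral approximations for the Schr\"odinger equation in the semiclassical regime}, J. Comput. Phys. 175 (2002), 487--524.

\bibitem{BCM} C.~Besse, R.~Carles and F.~M\'ehats, \emph{An asymptotic preserving scheme based on a new formulation for NLS in the semiclassical limit}, Multiscale Model. Simul. 11 (2013), 1228--1260.

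\bibitem{Carles} R.~Carles, \emph{On Fourier time-splitting methods for nonlinear Schr\"odinger equations in the semiclassical limit}, SIAM J. Numer. Anal. 51 (2013), 3232--3258.

\bibitem{CLM} P.~Chartier, L.~Le Treust and F.~M\'ehats, \emph{Uniformly accurate time-splitting methods for the semiclassical linear Schr\"odinger equation}, ESAIM Math. Model. Numer. Anal. 53 (2019), 443--473. Theorem numbers refer to arXiv:1601.04825.

\bibitem{GJP} F.~Golse, S.~Jin and T.~Paul, \emph{On the convergence of time splitting methods for quantum dynamics in the semiclassical regime}, Found. Comput. Math. 21 (2021), 613--647.

\bibitem{GK} I.~Gy\"ongy and N.~Krylov, \emph{On the splitting-up method and stochastic partial differential equations}, Ann. Probab. 31 (2003), 564--591.

\bibitem{HKRT} H.~Holden, K.~H. Karlsen, N.~H. Risebro and T.~Tao, \emph{Operator splitting for the KdV equation}, Math. Comp. 80 (2011), 821--846.

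\bibitem{HLR} H.~Holden, C.~Lubich and N.~H. Risebro, \emph{Operator splitting for partial differential equations with Burgers nonlinearity}, Math. Comp. 82 (2013), 173--185.

\bibitem{KP} T.~Kato and G.~Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 891--907.

\bibitem{Majda} A.~Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, New York, 1984.

\bibitem{Strang} G.~Strang, \emph{Accurate partial difference methods II. Non-linear problems}, Numer. Math. 6 (1964), 37--46.

\end{thebibliography}

\end{document}
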